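\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ept}{{\eps\tau}}
\newcommand{\dt}{\partial_t}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\Err}{\operatorname{Err}_{\ept}}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}

\begin{document}
\title[Sharp error estimates for non-local tumor growth models]
{Sharp error estimates for relaxed non-local tumor growth models with chemotaxis and active transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the joint vanishing of the relaxation parameters $\eps$ and $\tau$ in the non-local phase-field model for tumor growth of Scarpa and Signori. The known error estimate has order $\eps^{1/4}+\tau^{1/2}$. It requires a quartic potential, small chemotaxis, no active transport, and the scaling $\eps^{1/2}\lesssim\tau$. We replace these restrictions by the sharp parabolicity condition on the cross-diffusion coefficients. The limit system is shown to be well posed, also for logarithmic and double obstacle potentials, until the tissue is filled by one phase. For data of finite energy we obtain the optimal rate $\eps^{1/2}+\tau^{1/2}$. For regular data we obtain the optimal rate $\eps+\tau$ for polynomial and exponential potentials, and for the logarithmic one when the nutrient is bounded. In the remaining cases we prove the rate $\eps^{3/4}+\tau$.
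\end{abstract}
\maketitle

\section{Introduction}

Diffuse interface models describe a tumor through an order parameter $\ph$, equal to $1$ in the tumor and to $-1$ in healthy tissue, coupled with the concentration $\sigma$ of a nutrient. Long-range adhesion between cells can be modeled by the free energy of Giacomin and Lebowitz \cite{GiL},
\[
\frac14\int_{\Omega\times\Omega}J(x-y)|\ph(x)-\ph(y)|^2\,dx\,dy+\int_\Omega F(\ph).
\]
Here $J$ is an interaction kernel. Up to additive constants, the usual choices of $F$ are
\begin{gather*}
F_{pol}(r)=\tfrac14(r^2-1)^2,\qquad F_{dob}(r)=c(1-r^2),\\
F_{log}(r)=\tfrac\theta2\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big]-\tfrac{\theta_0}2r^2,
\end{gather*}
where $c>0$, $0<\theta<\theta_0$, and the last two are set to $+\infty$ outside $[-1,1]$.

Starting from the local model of Garcke, Lam, Sitka and Styles \cite{GLSS}, Scarpa and Signori \cite{SS} introduced the system
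\begin{align}
&\eps\dt\mu+\dt\ph-\Delta\mu=(P\sigma-A)h(\ph),\label{eq1}\\
&\mu=\tau\dt\ph+a\ph-J*\ph+F'(\ph)-\chi\sigma,\label{eq2}\\
&\dt\sigma-\Delta\sigma+B(\sigma-\sigma_S)+C\sigma h(\ph)=-\eta\Delta\ph\label{eq3}
\end{align}
in a smooth bounded domain $\Omega\subset\R^3$, with no-flux conditions for $\mu$ and $\sigma-\eta\ph$. The unknown $\mu$ is the chemical potential, and $a=J*1$. The constants $P,A,B,C$ are the rates of proliferation, apoptosis, nutrient supply and nutrient consumption. The coefficients $\chi$ and $\eta$ measure chemotaxis and active transport. The parameters $\eps$ and $\tau$ are regularizations, so one wants to know how far their solutions are from those with $\eps=\tau=0$.

The best available answer is, to our knowledge, \cite[Thms.~2.14--2.15]{SS}. It bounds the error by $\eps^{1/4}+\tau^{1/2}$, provided that $\eta=0$, $\chi$ is small, $F$ has exactly quartic growth, $\eps^{1/2}/\tau$ stays bounded, and the approximating data satisfy some higher-order bounds.

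The same relaxation was analyzed earlier for a local model in \cite{CGRS1,CGRS2}. Recently, the rate $\eps^{1/2}$ was proved in \cite{CGGGR} for the two-dimensional local Cahn--Hilliard equation with variable mobility. Unrelaxed non-local models with symmetric cross-diffusion and different sources are studied in \cite{FLR,For}, where the case $\chi=\eta$ of our parabolicity condition already appears. For a singular single-well potential, the limit $\tau\searrow0$ is carried out in \cite{GMS} with $\eps=\eta=0$ and small $\chi$, without a rate. For the non-local Cahn--Hilliard equation with a singular potential and a mass source, uniqueness is proved in \cite{GSS} when the source is affine in $\ph$. More general sources are listed there as an open issue.

Our results assume $\chi\eta<C_0$, where $C_0$ is the lower bound for $a+F''$ used in \cite{SS}. No relation between $\eps$ and $\tau$ is imposed.

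\smallskip\noindent{\bf The limit system.}
We prove existence and uniqueness of weak solutions for $\eps=\tau=0$, with no growth condition on $F$. The solution is global if $F$ is finite everywhere. For singular potentials it exists until the mean of $\ph$ reaches a pure phase. The condition $\chi\eta<C_0$ cannot be relaxed.

\smallskip\noindent{\bf Data of finite energy.}
The error is of order $\eps^{1/2}+\tau^{1/2}$ for all three potentials above, and both exponents are optimal.

\smallskip\noindent{\bf Regular data.}
The error is of order $\eps+\tau$, which is optimal, for a class containing the polynomial and exponential potentials. The same holds for $F_{log}$ when $\chi\sigma$ is bounded, as in the setting of \cite{SS}. For $F_{dob}$, and for $F_{log}$ in general, we reach only $\eps^{3/4}+\tau$.

\smallskip
We estimate differences of solutions in the dual of $H^1(\Omega)$, as is customary for non-local Cahn--Hilliard equations \cite{FGG,GGG}. Since mass is not conserved, this produces the mean of a difference of chemical potentials, which monotonicity does not control. We avoid this term by subtracting the mass defect on a measurable set where the limit solution stays away from the pure phases. The higher rates then come from time regularity of the limit chemical potential. The half-derivative estimate used for this adapts an idea from the theory of evolution variational inequalities \cite{Sav,NSV}.

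Section~\ref{sec:main} contains the assumptions and the statements. Section~\ref{sec:pos} treats $\eps,\tau>0$, and Section~\ref{sec:lim} the limit system. The error estimates are proved in Section~\ref{sec:err}, and their optimality in Section~\ref{sec:opt}.

\section{Setting, assumptions, and main results}\label{sec:main}

Let $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $Q=(0,T)\times\Omega$. We write $\n\cdot$ and $(\cdot,\cdot)$ for the norm and scalar product of $H$, and $\n\cdot_p$ for the norm of $L^p(\Omega)$. When the time interval is clear, $L^p(X)$ stands for $L^p(0,T;X)$, and similarly for other spaces.

The operator $-\Delta:V\to V^*$ carries Neumann conditions, and $\mathcal N$ is its inverse on elements of zero mean. For $v\in V^*$ we denote the mean by $v_\Omega$ and set $\hat v=v-v_\Omega$. We use the equivalent norm $\n v_*^2=\n{\nabla\mathcal N\hat v}^2+|\Omega|v_\Omega^2$. If $v\in W^{1,1}(V^*)\cap L^2(H)$ and $y\in L^2(V)$ satisfy $\dt v-\Delta y=f$, then testing by $\mathcal N\hat v+v_\Omega$ gives
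\begin{equation}\label{dual}
\frac12\frac d{dt}\n v_*^2+(y,\hat v)\le\n f_*\n v_*.
\end{equation}

We make the following assumptions.
\begin{description}
\item[A1] $P,A,B,C,\chi,\eta\ge0$. The function $h:\R\to[0,\infty)$ is bounded and Lipschitz, and $\sigma_S:(0,\infty)\times\Omega\to[0,1]$ is measurable.
\item[A2] $F=F_1+F_2\ge0$. Here $F_1:\R\to[0,\infty]$ is proper, convex and lower semicontinuous, with $0\in\partial F_1(0)$. Moreover $F_2\in C^1(\R)$, $F_2'$ is Lipschitz, and $F_2'(0)=0$.
\item[A3] $J\in W^{1,1}_{loc}(\R^3)$ is even, $(J*v)(x)=\int_\Omega J(x-y)v(y)\,dy$, and $a_*:=\inf_\Omega a\ge0$. For some $C_0>0$ the function $G(r):=F(r)+\frac12(a_*-C_0)r^2$ is convex.
\item[A4] $\chi\eta<C_0$.
\item[A5] The interior $I$ of $\{F<\infty\}$ is not empty, and $F$ has a locally Lipschitz derivative on $I$.
\end{description}
Conditions {\bf A1}--{\bf A3} are the standing assumptions of \cite{SS}. All three model potentials satisfy {\bf A5}.

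Set $\beta=\partial G$, $b=a-a_*+C_0$ and $Lv=bv-J*v$. Then $G\ge0$, $b$ is Lipschitz with $b\ge C_0$, and $L1$ is constant. The operator $L$ is symmetric on $H$, and $J*$ is bounded from $H$ to $V$. The system becomes
\begin{align}
&\dt u-\Delta\mu=S,&&u:=\eps\mu+\ph,\quad S:=(P\sigma-A)h(\ph),\label{s1}\\
&\mu=\tau\dt\ph+L\ph+\xi-\chi\sigma,&&\xi\in\beta(\ph),\label{s2}\\
&\dt\sigma-\Delta w=R,&&w:=\sigma-\eta\ph,\quad R:=B(\sigma_S-\sigma)-C\sigma h(\ph).\label{s3}
\end{align}
A \emph{weak solution} on $[0,T]$ is a quadruplet $(\ph,\mu,\sigma,\xi)$ with
\[
\ph,\sigma\in H^1(V^*)\cap L^2(V),\qquad\mu\in L^2(V),\qquad\xi\in L^2(H),
\]
which satisfies \eqref{s1} and \eqref{s3} in $V^*$, satisfies \eqref{s2} a.e., and takes the initial values $\ph_0,\sigma_0$. If $\eps,\tau>0$, we also require $\ph\in H^1(H)\cap L^\infty(V)$, $\mu\in H^1(V^*)$ and $\mu(0)=\mu_0$.

From \cite{SS} we use only the existence result \cite[Thm.~2.1]{SS}. Under {\bf A1}--{\bf A3} there is $\eps_0>0$ with the following property. If $\eps\in(0,\eps_0)$, $\tau\in(0,1)$, $\ph_0\in V$, $F(\ph_0)\in L^1(\Omega)$ and $\mu_0,\sigma_0\in H$, then a weak solution exists on every $[0,T]$. If also $\eta=0$ and $0\le\sigma_0\le1$, then $0\le\sigma\le1$. Uniqueness of weak solutions is proved there for $\eta=0$, and we first remove this restriction.

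\begin{prop}[Uniqueness: $\eps,\tau>0$]\label{uniq}
Under {\bf A1}--{\bf A3}, for $\eps,\tau>0$ there is at most one weak solution with given initial data.
\end{prop}

For the limit system we consider data with
\begin{equation}\label{data}
\ph_0,\sigma_0\in H,\qquad F(\ph_0)\in L^1(\Omega),\qquad|\{\ph_0\in I\}|>0.
\end{equation}
These conditions imply $(\ph_0)_\Omega\in I$. The last one is void if $I=\R$. It also holds whenever $\ph_0\in V$ and $(\ph_0)_\Omega\in I$, because a function in $V$ that takes at most two values is constant.

\begin{thm}[Well-posedness: $\eps=\tau=0$]\label{wp}
Assume {\bf A1}--{\bf A5} and \eqref{data}. There are $T^*\in(0,\infty]$ and a quadruplet $(\ph,\mu,\sigma,\xi)$ which, for every $T<T^*$, is the unique weak solution on $[0,T]$ with $\eps=\tau=0$. One has $\ph_\Omega(t)\in I$ for $t<T^*$. If $T^*<\infty$, then $\ph_\Omega(t)$ tends to a finite endpoint of $I$ as $t\nearrow T^*$. In particular, $T^*=\infty$ if $I=\R$.
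\end{thm}

The time $T^*$ is intrinsic. For instance, if $P=0<A$ and $h\equiv1$, then $\ph_\Omega(t)=(\ph_0)_\Omega-At$, so for bounded $I$ no solution exists beyond $T^*$.

Fix $T<T^*$. We denote the relaxed solutions by $(\ph_\ept,\mu_\ept,\sigma_\ept,\xi_\ept)$ and set
\[
\Err:=\n{\ph_\ept-\ph}_{C^0([0,T];V^*)\cap L^2(0,T;H)}+\n{\sigma_\ept-\sigma}_{C^0([0,T];V^*)\cap L^2(0,T;H)}.
\]
As in \cite[Thm.~2.14]{SS}, the relaxed data are assumed to have bounded energy:
\begin{equation}\label{bdd}
\n{\ph_{0,\ept}}+\n{\sigma_{0,\ept}}+\tau^{1/2}\n{\nabla\ph_{0,\ept}}+\eps^{1/2}\n{\mu_{0,\ept}}+\n{F(\ph_{0,\ept})}_1\le M_0.
\end{equation}

\begin{thm}[Error estimate: data of finite energy]\label{half}
Assume {\bf A1}--{\bf A5} and \eqref{data}, and let $T<T^*$ and $M_0>0$. There are $\rho_*,K>0$, depending only on the structural data, $T$, $M_0$ and $(\ph_0,\sigma_0)$, with the following property. If $\eps,\tau>0$, \eqref{bdd} holds, and
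\[
\rho:=\eps^{1/2}+\tau^{1/2}+\n{\ph_{0,\ept}-\ph_0}_*+\n{\sigma_{0,\ept}-\sigma_0}_*\le\rho_*,
\]
then $\Err\le K\rho$. If moreover $\eta=0$ and $0\le\sigma_0\le1$, then
\begin{equation}\label{sig}
\n{\sigma_\ept-\sigma}_{C^0([0,T];H)\cap L^2(0,T;V)}\le K\big(\Err+\n{\sigma_{0,\ept}-\sigma_0}\big).
\end{equation}
\end{thm}

We call the data \emph{regular} if
\begin{equation}\label{reg}
\ph_0,\sigma_0\in V,\qquad(\ph_0)_\Omega\in I,\qquad\exists\,\xi_0\in V:\ \xi_0\in\beta(\ph_0)\text{ a.e.}
\end{equation}
This implies \eqref{data}, since $G(\ph_0)\le G(0)+\xi_0\ph_0$. In this case we put $\mu_0:=L\ph_0+\xi_0-\chi\sigma_0\in V$.

\begin{thm}[Error estimate: regular data]\label{one}
Assume {\bf A1}--{\bf A5} and \eqref{reg}, and let $T<T^*$. Let the relaxed solutions start from $(\ph_0,\mu_0,\sigma_0)$. There is $K>0$ such that, for all sufficiently small $\eps,\tau>0$,
\[
\Err\le K(\eps^{3/4}+\tau).
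\]
The estimate improves to
\[
\Err\le K(\eps+\tau)
\]
in each of the following cases:
\begin{itemize}
\item[(a)] $\partial F_1$ has domain $I$, and $F''(r)\le C_F(1+r^4+|F'(r)|^4)$ a.e.\ in $I$ for some $C_F>0$;
\item[(b)] $F=F_{log}$ and $\chi\sigma\in L^\infty(Q)$.
\end{itemize}
\end{thm}

\begin{remark}\rm
Case (a) contains every potential allowed in \cite[Thm.~2.15]{SS}, as well as polynomials of any degree and exponentials. The bound in (b) holds if $\chi=0$, or if $\eta=0$ and $0\le\sigma_0\le1$. By \eqref{sig}, our rates hold in the norms of \cite[Thm.~2.15]{SS} under the hypotheses on the nutrient made there. Along the scaling $\eps^{1/2}\lesssim\tau$ of that theorem the old bound is of order $\tau^{1/2}$. Theorem~\ref{half} recovers it under weaker hypotheses, and Theorem~\ref{one} lowers it to $\tau$ for regular data.
\end{remark}

\begin{thm}[Optimality]\label{opt}
Let $J=0$, $h=0$, $B=0$ and $F(r)=C_0r^2/2$.
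\begin{itemize}
\item[(i)] If $\chi=\eta=0$ and $C_0=1$, there are regular data and $c>0$ such that $\Err\ge c(\eps+\tau)$ for all small $\eps,\tau$.
\item[(ii)] In the same case, the bound $\Err\le K\rho$ fails if either $\eps^{1/2}$ or $\tau^{1/2}$ is replaced in $\rho$ by a higher power.
\item[(iii)] If $\chi\eta\ge C_0$, there are data satisfying \eqref{data} for which the limit system has no weak solution on any interval $[0,T]$.
\end{itemize}
\end{thm}

Below, $M$ and $c$ denote positive constants, independent of $\eps$ and $\tau$, that may change from line to line. A tilde denotes the difference of two solutions.

\section{Analysis of the system with $\eps,\tau>0$}\label{sec:pos}

\subsection{Uniqueness}
We have $|S|+|R|\le M(1+|\sigma|)$. By H\"older's inequality and the embedding $L^{6/5}(\Omega)\subset V^*$, the sources of two pairs satisfy
\begin{equation}\label{src}
\n{\tilde S}_*+\n{\tilde R}_*\le M\big(\n{\tilde\sigma}+(1+\n\sigma_V)\n{\tilde\ph}\big),
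\end{equation}
where $\sigma$ is either one of the two nutrients.

To prove Proposition~\ref{uniq}, let $Z=\n{\tilde u}_*^2+\tau\n{\tilde\ph}^2+\n{\tilde\sigma}_*^2$. Apply \eqref{dual} to $\tilde u$ and $\tilde\sigma$, and use \eqref{s2}, \eqref{src} and the monotonicity of $\beta$. This gives
\[
\tfrac12Z'+\eps\n{\tilde\mu}^2+\n{\tilde\sigma}^2\le M\n{\tilde\ph}(\n{\tilde\ph}+\n{\tilde\sigma})+M\big(\n{\tilde\mu}+\n{\tilde\sigma}+(1+\n\sigma_V)\n{\tilde\ph}\big)Z^{1/2}.
\]
Hence $Z'\le M_{\eps,\tau}(1+\n\sigma_V)Z$, and $Z=0$ by Gronwall's lemma. The equalities $\tilde\mu=\tilde\xi=0$ follow.

\subsection{Coercivity}
From here to the end of Section~\ref{sec:err} we assume {\bf A1}--{\bf A5}. Let $c_0=C_0-\chi\eta>0$. We fix $\kappa,\nu>0$ such that, with $\omega=\kappa\eta-\chi$,
\begin{equation}\label{kap}
\omega^2<4\kappa c_0,\qquad\chi^2<\kappa C_0,\qquad\nu^2+\kappa^{-1}(\omega-\nu\chi)^2<4\nu c_0.
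\end{equation}
If $\chi\eta>0$, take $\kappa=\chi/\eta$ and $\nu$ small. If $\eta=0$, take $\nu=c_0$ and $\kappa$ large. If $\chi=0<\eta$, take $\nu=c_0$ and $\kappa$ small. For $v,s\in H$ define
\begin{align*}
e(v,s)&=(Lv,v)-2\chi(v,s)+\kappa\n s^2,\\
q(v,s)&=(Lv,v)-(\chi+\kappa\eta)(v,s)+\kappa\n s^2.
\end{align*}
Since $(\chi+\kappa\eta)^2=\omega^2+4\kappa\chi\eta<4\kappa C_0$, both forms are positive definite when $L$ is replaced by $C_0$. Moreover, $|(J*v,v)|\le M\n v\n v_*$ and $\n v_*\le\n{v+\eps m}_*+M\eps\n m$. Hence there are $c_*>0$ and $\eps_*\in(0,\min\{1,\eps_0\})$ such that, for $0\le\eps\le\eps_*$ and $v,s,m\in H$,
\begin{equation}\label{coer}
\min\{e(v,s),q(v,s)\}+\frac\eps4\n m^2\ge c_*(\n v^2+\n s^2)-M\n{v+\eps m}_*^2.
\end{equation}

\subsection{Uniform estimates}
In this subsection we drop the subscript $\ept$.

\begin{lem}\label{unif}
Let $0<\eps\le\eps_*$ and $0<\tau<1$, and assume \eqref{bdd}. Then
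\begin{equation}\label{u0}
\n u_{L^\infty(V^*)}+\n\sigma_{L^2(H)}+\n{u_\Omega}_{H^1(0,T)}\le M.
\end{equation}
Suppose further that $u_\Omega$ stays in a compact set $\K\subset I$ on $[0,T']$, where $T'\le T$. Then, with norms taken over $(0,T')$ and with $M$ depending on $\K$ but not on $T'$,
\begin{gather}
\begin{split}
&\n{(\ph,\sigma)}_{L^\infty(H)\cap L^2(V)}+\n{(u,\sigma)}_{H^1(V^*)}+\n\mu_{L^2(V)}+\n\xi_{L^2(H)}\\
&\qquad+\eps^{1/2}\n\mu_{L^\infty(H)}+\tau^{1/2}\n{\dt\ph}_{L^2(H)}\le M,
\end{split}\label{u1}\\
\n{t^{1/2}(\mu,w)}_{L^\infty(V)}+\n{t^{1/2}(\dt\ph,\dt\sigma)}_{L^2(H)}\le M.\label{u2}
\end{gather}
For fixed regular data $(\ph_0,\mu_0,\sigma_0)$, estimate \eqref{u2} holds without the weight $t^{1/2}$.
\end{lem}

\begin{proof}
\emph{First estimate.} Apply \eqref{dual} to $u$ and $\sigma$. Since $L1$ is constant, we get
\begin{multline*}
\frac12\frac d{dt}\big(\n u_*^2+\kappa\n\sigma_*^2+\tau\n{\hat\ph}^2\big)+\eps\n{\hat\mu}^2+(\xi,\hat\ph)+q(\hat\ph,\hat\sigma)\\
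\le M(1+\n\sigma)(\n u_*+\n\sigma_*).
\end{multline*}
By convexity and Jensen's inequality, $(\xi,\hat\ph)\ge\int_\Omega G(\ph)-|\Omega|G(\ph_\Omega)\ge0$. Use \eqref{coer} with $m=\hat\mu$, together with $\n\sigma\le\n{\hat\sigma}+\n\sigma_*$. Gronwall's lemma and the identity $u_\Omega'=S_\Omega$ then give \eqref{u0}.

\emph{The mean of $\mu$.} We use a standard argument, cf.\ \cite{MZ}. Choose $r>0$ such that the closed $r$-neighborhood of $\K$ lies in $I$. For $k\in\K$ and $y\in\beta(x)$ we have $y(k\pm r-x)\le G(k\pm r)\le M$. Thus $r|y|\le y(x-k)+M$. Now test \eqref{s2} by $\ph-u_\Omega$, and note that
\[
(\mu,\ph-u_\Omega)=(\hat\mu,\ph)-\eps|\Omega|\mu_\Omega^2\le M\n{\nabla\mu}\n\ph.
\]
This bounds $\n\xi_1$. Integrating \eqref{s2} over $\Omega$, we obtain
\begin{equation}\label{mean}
|\mu_\Omega|\le M(1+\n\ph)\big(1+\n{\nabla\mu}+\tau\n{\dt\ph}+\n\ph+\n\sigma\big).
\end{equation}

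\emph{Second estimate.} Let $\mathcal E=\frac\eps2\n\mu^2+\int_\Omega G(\ph)+\frac12e(\ph,\sigma)$. Test \eqref{s1} by $\mu$, \eqref{s2} by $\dt\ph$, and \eqref{s3} by $\kappa\sigma-\chi\ph=\kappa w+\omega\ph$. The chain rule \cite[Lemme~3.3]{Bre} gives
\begin{equation}\label{en}
\mathcal E'+\n{\nabla\mu}^2+\tau\n{\dt\ph}^2+\kappa\n{\nabla w}^2+\omega(\nabla w,\nabla\ph)=(S,\mu)+(R,\kappa\sigma-\chi\ph).
\end{equation}
Next, write \eqref{s2} as
\begin{equation}\label{ode}
\tau\dt\ph+(b-\chi\eta)\ph+\xi=\mu+\chi w+J*\ph.
\end{equation}
Take spatial difference quotients on subdomains compactly contained in $\Omega$, multiply by those of $\ph$, and drop the monotone term. In the limit,
\begin{equation}\label{grad}
c_0\int_0^t\n{\nabla\ph}^2\le\frac\tau2\n{\nabla\ph(0)}^2+\int_0^t(\nabla\mu+\chi\nabla w,\nabla\ph)+M\int_0^t\n\ph\n{\nabla\ph}.
\end{equation}
Add $\nu$ times \eqref{grad} to the time integral of \eqref{en}. The gradients $(x,y,z)=(\nabla\mu,\nabla w,\nabla\ph)$ enter through the form
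\[
|x|^2+\kappa|y|^2+\nu c_0|z|^2-\nu\,x\cdot z+(\omega-\nu\chi)\,y\cdot z,
\]
which is positive definite by \eqref{kap}. By \eqref{coer} and \eqref{u0},
\[
\mathcal E\ge c(\eps\n\mu^2+\n\ph^2+\n\sigma^2)-M.
\]
By \eqref{mean}, for every $\gamma>0$,
\[
(S,\mu)\le\gamma(\n{\nabla\mu}^2+\tau\n{\dt\ph}^2)+M_\gamma(1+\n\sigma^2)(1+\n\ph^2+\n\sigma^2).
\]
The factor $1+\n\sigma^2$ is bounded in $L^1(0,T)$ by \eqref{u0}, so Gronwall's lemma applies. Together with \eqref{mean} and comparison in the equations, it yields \eqref{u1}.

\emph{Third estimate.} The functions $\mu$ and $w$ solve heat equations with right-hand sides $S-\dt\ph$ and $R-\eta\dt\ph$ in $L^2(H)$. Hence they belong to $H^1(s,T';H)\cap C^0([s,T'];V)$ for every $s>0$. For regular data this also holds with $s=0$.

Take time difference quotients in \eqref{s2}, test by those of $\ph$, and drop the monotone term. For $s<t$ in a set of full measure we get
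\begin{equation}\label{dq}
\frac\tau2\n{\dt\ph(t)}^2+\int_s^t(L\dt\ph,\dt\ph)\le\frac\tau2\n{\dt\ph(s)}^2+\int_s^t(\dt\mu+\chi\dt\sigma,\dt\ph).
\end{equation}
For regular data, \eqref{dq} also holds with $s=0$ and $\dt\ph(0)=0$. Indeed,
\[
\tau\dt\ph+\xi-\xi_0=p:=\mu-\mu_0+\chi(\sigma-\sigma_0)-L(\ph-\ph_0),
\]
where $p\in C^0(H)$ and $p(0)=0$. Monotonicity gives $\tau\n{\ph(t)-\ph_0}\le\int_0^t\n p=o(t)$.

Define
\[
Y=\tfrac12\big(\n{\nabla\mu}^2+\kappa\n{\nabla w}^2+\tau\n{\dt\ph}^2\big)-(S,\mu)+M_1.
\]
By \eqref{u1} and \eqref{mean}, we can fix $M_1$ so that $Y$ is bounded above and below by positive multiples of $1+\n\mu_V^2+\n w_V^2+\tau\n{\dt\ph}^2$. In particular $\int_0^{T'}Y\le M$. Test \eqref{s1} by $\dt\mu$ and \eqref{s3} by $\kappa\dt w$, and add \eqref{dq}:
\[
Y(t)+\int_s^t\big[\eps\n{\dt\mu}^2+q(\dt\ph,\dt\sigma)\big]\le Y(s)+\int_s^t\big[\kappa(R,\dt w)-\langle\dt S,\mu\rangle\big].
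\]
We have $\n{\dt u}_*^2\le MY$. Also, \eqref{src} gives $\n{\dt S}_*\le M(\n{\dt\sigma}+(1+\n\sigma_V)\n{\dt\ph})$. Using \eqref{coer} with $m=\dt\mu$ and Young's inequality, we bound the remaining terms by $M\int_s^t(1+\n\sigma_V^2)Y$. Gronwall's lemma yields
\[
Y(t)+c\int_s^t(\n{\dt\ph}^2+\n{\dt\sigma}^2)\le MY(s).
\]
Integrating with respect to $s\in(0,t)$ gives \eqref{u2}. For regular data, take $s=0$.
\end{proof}

\section{Analysis of the limit system}\label{sec:lim}

\subsection{Existence}
Take $\eps=\tau=1/n$ and the data $\big((1-\Delta/n)^{-1}\ph_0,\,0,\,\sigma_0\big)$. The resolvent is positive and preserves constants and integrals. By Jensen's inequality it does not increase $\int_\Omega G$, so \eqref{bdd} holds. For regular data we use $(\ph_0,\mu_0,\sigma_0)$ instead. By Proposition~\ref{uniq}, the corresponding solutions are defined for all $t\ge0$.

By \eqref{u0}, a subsequence of $(u_n)_\Omega$ converges locally uniformly on $[0,\infty)$ to a continuous function $k$, with $k(0)=(\ph_0)_\Omega\in I$. Let $T^*=\inf\{t:k(t)\notin I\}$. For each $T<T^*$, estimates \eqref{u1} and \eqref{u2} hold on $[0,T]$ when $n$ is large.

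By the Aubin--Lions lemma and a diagonal argument, $u_n$ and $\sigma_n$ converge along a subsequence in $C^0(V^*)\cap L^2(H)$, for every $T<T^*$. Since $\mu_n/n\to0$, the sequence $\ph_n$ has the same limit as $u_n$. Furthermore, $\dt\ph_n/n\to0$ in $L^2(H)$, and we may assume that $\mu_n$ and $\xi_n$ converge weakly. The sources converge because $h$ is bounded and Lipschitz. The inclusion $\xi\in\beta(\ph)$ follows from maximal monotonicity.

We obtain a weak solution with $\ph_\Omega=k$, so $T^*$ has the stated properties. If $\eta=0$ and $0\le\sigma_0\le1$, the bound $0\le\sigma\le1$ passes to the limit. Spatial difference quotients in \eqref{ode} with $\tau=0$ give $\n{\nabla\ph}\le M(\n{\nabla\mu}+\n{\nabla w}+\n\ph)$. Together with \eqref{u2}, this shows that
\begin{equation}\label{smooth}
t^{1/2}(\ph,\sigma,\mu)\in L^\infty(V),\qquad t^{1/2}(\dt\ph,\dt\sigma)\in L^2(H).
\end{equation}
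For regular data the weights can be omitted.

\subsection{Sets on which the phases are mixed}
Fix $T<T^*$, and let $(\ph,\mu,\sigma,\xi)$ be the solution just constructed. From now on the constants may depend on it.

\begin{lem}\label{sets}
There are times $0=t_0<\dots<t_N=T$, sets $E_1,\dots,E_N\subset\Omega$ of positive measure, and a compact interval $\K_0\subset I$, such that $\ph\in\K_0$ a.e.\ in $(t_{j-1},t_j)\times E_j$ for each $j$.
\end{lem}

\begin{proof}
We first show that $\ph(\cdot,x)$ is continuous on $[0,T]$ for a.e.\ $x$. On $(0,T]$ it is locally absolutely continuous, by \eqref{smooth}. To treat $t=0$, let $z=\ph-e^{t\Delta}\ph_0$. Then $z\in H^1(V^*)\cap L^2(V)$, $z(0)=0$, and $t^{1/2}\dt z\in L^2(Q)$. Hardy's inequality gives
\[
\int_0^T\frac{\n z^2}t\le M\n z_{L^2(V)}\n{z/t}_{L^2(V^*)}\le M\n z_{L^2(V)}\n{\dt z}_{L^2(V^*)}.
\]
Therefore both $z^2/t$ and $\dt(z^2)$ belong to $L^1(Q)$. For a.e.\ $x$, the function $z^2(t,x)$ thus has a limit as $t\searrow0$, and this limit is zero. Finally, $e^{t\Delta}\ph_0\to\ph_0$ a.e., by the maximal theorem for symmetric diffusion semigroups \cite[Ch.~III]{St}.

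For every $s\in[0,T]$, the set $\{\ph(s)\in I\}$ has positive measure. For $s=0$ this is \eqref{data}. For $s>0$ it follows from $\ph(s)\in V$, which is a consequence of \eqref{smooth}, and from $\ph_\Omega(s)\in I$.

Let $\K_n$ be compact intervals exhausting $I$. By continuity in time, for some $n=n(s)$ the set
\[
\{x:\ph(t,x)\in\K_n\text{ for all }t\in[0,T]\text{ with }|t-s|\le1/n\}
\]
has positive measure. The compactness of $[0,T]$ concludes the proof.
\end{proof}

\subsection{Stability and uniqueness}

\begin{prop}\label{stab}
Let either $0<\eps\le\eps_*$ and $0<\tau<1$, or $\eps=\tau=0$. Let $(\ph_1,\mu_1,\sigma_1,\xi_1)$ be a corresponding weak solution on $[0,T']$, $T'\le T$, with $\n{\ph_1}_{L^2(H)}+\n{\xi_1}_{L^2(H)}\le M_2$. Set $\tilde\ph=\ph_1-\ph$, and similarly for the other components. Given any $\mu^\flat\in W^{1,1}(V^*)\cap L^2(H)$, put
\[
v=\tilde\ph+\eps(\mu_1-\mu^\flat).
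\]
Then, with norms taken over $(0,T')$,
\begin{multline}\label{key}
\n{(v,\tilde\sigma)}_{C^0(V^*)}+\n{(\tilde\ph,\tilde\sigma)}_{L^2(H)}\le M\Big(\n{v(0)}_*+\n{\tilde\sigma(0)}_*+\n{\tau\dt\ph_1}_{L^2(H)}\\
+\eps^{1/2}\n{\mu-\mu^\flat}_{L^2(H)}+\eps\n{\dt\mu^\flat}_{L^1(V^*)}\Big).
\end{multline}
The constant $M$ depends on $M_2$, but not on $T'$ or $\mu^\flat$.
\end{prop}

\begin{proof}
Set
\[
m=\mu_1-\mu^\flat,\qquad g=\tau\dt\ph_1,\qquad f=\tilde S-\eps\dt\mu^\flat,\qquad\D=(\tilde\xi,\tilde\ph)\ge0.
\]
Then $\n\D_{L^1(0,T')}\le M$, and
\[
\dt v-\Delta\tilde\mu=f,\qquad\tilde\mu=g+L\tilde\ph+\tilde\xi-\chi\tilde\sigma.
\]
We work on one interval $(t_{j-1},t_j)\cap(0,T')$ at a time. Let
\[
\psi=\frac{|\Omega|}{|E_j|}\mathbf 1_{E_j},\qquad\lambda=v_\Omega,\qquad z=v-\lambda\psi.
\]
Then $z_\Omega=0$, $\lambda'=f_\Omega$, and $\dt z-\Delta\tilde\mu=f-f_\Omega\psi$. The quantity $X=\n z_*^2+\lambda^2+\kappa\n{\tilde\sigma}_*^2$ is equivalent to $\n v_*^2+\n{\tilde\sigma}_*^2$. Applying \eqref{dual} to $z$ and $\tilde\sigma$, we get
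\[
\tfrac12X'+(\tilde\mu,z)+\kappa(\tilde w,\tilde\sigma)\le M\big(\n f_*+\n{\tilde R}_*+\n{\tilde w}\big)X^{1/2}.
\]
On the left-hand side,
\[
(\tilde\mu,z)+\kappa(\tilde w,\tilde\sigma)=\D+q(\tilde\ph,\tilde\sigma)+\eps(\tilde\mu,m)+(g,\tilde\ph)-\lambda(\tilde\mu,\psi).
\]
Since $\tilde\mu=m-(\mu-\mu^\flat)$ and $v=\tilde\ph+\eps m$, inequality \eqref{coer} gives
\[
q(\tilde\ph,\tilde\sigma)+\eps(\tilde\mu,m)\ge c_*(\n{\tilde\ph}^2+\n{\tilde\sigma}^2)-MX-\tfrac\eps2\n{\mu-\mu^\flat}^2.
\]

It remains to bound $\lambda(\tilde\mu,\psi)$. By {\bf A5}, the graph $\beta$ is a Lipschitz function on the $r$-neighborhood of $\K_0$, for some $r>0$. On $E_j$ we therefore have $|\tilde\xi|\le M|\tilde\ph|$ where $|\tilde\ph|<r$. Elsewhere, monotonicity gives $|\tilde\xi|\le r^{-1}\tilde\xi\tilde\ph$. Thus $|(\tilde\xi,\psi)|\le M(\n{\tilde\ph}+\D)$. Since $M|\lambda|\le1+M^2\lambda^2$, we deduce
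\[
|\lambda(\tilde\mu,\psi)|\le\D+M\D X+M(\n{\tilde\ph}+\n{\tilde\sigma}+\n g)X^{1/2}.
\]
Combining these inequalities with \eqref{src} and Young's inequality, we obtain
\begin{multline*}
X'+c_*(\n{\tilde\ph}^2+\n{\tilde\sigma}^2)\le M(1+\n\sigma_V^2+\D)X\\
+M\eps\n{\dt\mu^\flat}_*X^{1/2}+M\n g^2+\eps\n{\mu-\mu^\flat}^2.
\end{multline*}
The coefficient of $X$ is bounded in $L^1$. Gronwall's lemma gives the desired estimate on this interval, in terms of $v$ and $\tilde\sigma$ at time $t_{j-1}$. Iterating at most $N$ times proves \eqref{key}.
\end{proof}

Now take $\eps=\tau=0$ and equal initial data. Then \eqref{key} gives $\tilde\ph=\tilde\sigma=0$. It follows that $\tilde\mu=\tilde\xi$ is constant in space. It vanishes on the sets $E_j$, hence everywhere. This completes the proof of Theorem~\ref{wp}. In particular, the two constructions above give the same solution and the same $T^*$.

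\section{Asymptotics as $\eps,\tau\searrow0$}\label{sec:err}

\subsection{Error estimate for data of finite energy}
We prove Theorem~\ref{half}. Choose $r>0$ such that the closed $r$-neighborhood $\K$ of $\ph_\Omega([0,T])$ lies in $I$. By \eqref{bdd}, $\n{u_\ept(0)-\ph_0}_*\le M\rho$. So, if $\rho_*$ is small, there is a largest $T'\in(0,T]$ such that $|(u_\ept-\ph)_\Omega|\le r$ on $[0,T']$.

On this interval \eqref{u1} holds, and in particular $\n{\tau\dt\ph_\ept}_{L^2(H)}\le M\tau^{1/2}$. Proposition~\ref{stab} with $\mu^\flat=0$ gives
\[
\n{(u_\ept-\ph,\sigma_\ept-\sigma)}_{C^0([0,T'];V^*)}+\n{(\ph_\ept-\ph,\sigma_\ept-\sigma)}_{L^2(0,T';H)}\le M\rho,
\]
with $M$ independent of $T'$. For small $\rho_*$ this implies $|(u_\ept-\ph)_\Omega|\le r/2$ on $[0,T']$, so $T'=T$. Since $\n{u_\ept-\ph_\ept}_{L^\infty(H)}\le M\eps^{1/2}$, we conclude that $\Err\le K\rho$.

If $\eta=0$ and $0\le\sigma_0\le1$, the difference $\tilde\sigma=\sigma_\ept-\sigma$ solves
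\[
\dt\tilde\sigma-\Delta\tilde\sigma+(B+Ch(\ph_\ept))\tilde\sigma=C\sigma\big(h(\ph)-h(\ph_\ept)\big),\qquad0\le\sigma\le1.
\]
Testing by $\tilde\sigma$ gives \eqref{sig}.

\subsection{Time regularity of the chemical potential}
Assume \eqref{reg}, and write the limit chemical potential as $\mu=\xi+\ell$, where $\ell=L\ph-\chi\sigma$. By the unweighted form of \eqref{smooth}, by \eqref{src}, and by comparison,
\begin{equation}\label{strong}
\begin{gathered}
\ph,\sigma,\ell\in H^1(H)\cap L^\infty(V),\qquad\mu,\xi\in L^\infty(V),\\
\dt\ph\in L^\infty(V^*),\qquad S\in H^1(V^*)\cap L^\infty(H).
\end{gathered}
\end{equation}
For a function $y$ of time we set
\[
d_sy(t)=y(t+s)-y(t),\qquad D_\delta y=\delta^{-1}d_\delta y,\qquad y^\delta(t)=\delta^{-1}\int_t^{t+\delta}y,
\]
so that $\dt y^\delta=D_\delta y$. We extend $\mu$ by zero outside $(0,T)$.

\begin{lem}\label{time}
For $0<\delta<\min\{1,T\}$ one has
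\begin{equation}\label{bes}
\int_0^\delta\n{d_s\mu}_{L^2(\R;H)}^2\,ds\le M\delta^2.
\end{equation}
In cases {\rm(a)} and {\rm(b)} of Theorem~\ref{one}, one also has
\begin{equation}\label{bv}
\n{d_\delta\mu}_{L^1(\R;V^*)}\le M\delta.
\end{equation}
\end{lem}

\begin{proof}
Averaging \eqref{s1} in time gives
\begin{equation}\label{avg}
D_\delta\ph-\Delta\mu^\delta=S^\delta\qquad\text{on }(0,T-\delta).
\end{equation}

\emph{Proof of \eqref{bes}.} Subtract \eqref{avg} from \eqref{s1} and test by $\mu$:
\begin{equation}\label{sub}
(\nabla(\mu-\mu^\delta),\nabla\mu)=(D_\delta\ph,\xi+\ell)-(\dt\ph,\mu)+(S-S^\delta,\mu).
\end{equation}
The functions $g_0=(\dt\ph,\mu)$ and $g_1=\n{\nabla\mu}^2$ are bounded, by \eqref{strong}. Hence
\[
\Big|\int_0^{T-\delta}(g_i^\delta-g_i)\Big|\le M\delta,\qquad i=0,1.
\]
Convexity and the chain rule give $(D_\delta\ph,\xi)\le D_\delta\int_\Omega G(\ph)=(\dt\ph,\xi)^\delta$. Moreover,
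\[
(D_\delta\ph,\ell)(t)=(\dt\ph,\ell)^\delta(t)-\frac1\delta\int_0^\delta(\dt\ph(t+s),d_s\ell(t))\,ds.
\]
The last term and $(S-S^\delta,\mu)$ are both $O(\delta)$ in $L^1(0,T-\delta)$. So the right-hand side of \eqref{sub} is at most $g_0^\delta-g_0$ plus these terms, and its integral is at most $M\delta$. The left-hand side equals
\[
\frac1{2\delta}\int_0^\delta\n{\nabla d_s\mu}^2\,ds+\frac12(g_1-g_1^\delta).
\]
Consequently,
\[
\int_0^\delta\int_0^{T-\delta}\n{\nabla d_s\mu}^2\,dt\,ds\le M\delta^2.
\]

Suppose that $t<T-\delta$, and that $t$ and $t+s$ lie in the same interval $(t_{j-1},t_j)$ of Lemma~\ref{sets}. Then $|d_s\xi|\le M|d_s\ph|$ on $E_j$. The Poincar\'e inequality $\n y\le M(\n{\nabla y}+\n y_{L^2(E_j)})$ gives
\[
\n{d_s\mu}\le M(\n{\nabla d_s\mu}+\n{d_s\ph}+\n{d_s\ell}).
\]
The last two terms are $O(s)$ in $L^2(0,T-\delta)$. The remaining times at which $d_s\mu\ne0$ form a set of measure at most $(N+2)\delta$, and there we use $\mu\in L^\infty(H)$. This proves \eqref{bes}.

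\emph{Proof of \eqref{bv}.} Test \eqref{avg} by $D_\delta\mu=\dt\mu^\delta$ and integrate by parts in time:
\[
\int_0^{T-\delta}(D_\delta\ph,D_\delta\mu)=\Big[(S^\delta,\mu^\delta)-\tfrac12\n{\nabla\mu^\delta}^2\Big]_0^{T-\delta}-\int_0^{T-\delta}\langle D_\delta S,\mu^\delta\rangle\le M.
\]
Since $\ph,\ell\in H^1(H)$, it follows that
\begin{equation}\label{wt}
\int_0^{T-\delta}(D_\delta\xi,D_\delta\ph)\le M.
\end{equation}
In both cases $\xi=G'(\ph)$. Let $\Theta=d_\delta\xi/d_\delta\ph\ge0$, with $\Theta=0$ where $d_\delta\ph=0$. Then $|D_\delta\xi|=\Theta^{1/2}(D_\delta\xi\,D_\delta\ph)^{1/2}$. By H\"older's inequality and \eqref{wt},
\[
\n{D_\delta\xi}_{L^1(0,T-\delta;L^{6/5}(\Omega))}\le M\n\Theta_{L^1(0,T-\delta;L^{3/2}(\Omega))}^{1/2}.
\]
The function $\ell$ and the two end intervals contribute $O(\delta)$ to \eqref{bv}. It thus suffices to bound the right-hand side above uniformly in $\delta$.

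In case (a), $G''\le M(1+r^4+|G'|^4)$ a.e.\ in $I$. Since $G'$ is monotone, $\Theta(t)\le\Lambda(t)+\Lambda(t+\delta)$, where $\Lambda=M(1+|\ph|^4+|\xi|^4)$. As $V\subset L^6(\Omega)$, we have $\Lambda\in L^\infty(L^{3/2}(\Omega))$.

In case (b), $G''(r)=\theta(1-r^2)^{-1}+\text{const}$ is convex and non-negative. So the same inequality for $\Theta$ holds with $\Lambda=1+G''(\ph)$. We claim that $\Lambda\in L^1(L^\infty(\Omega))$.

By \eqref{wt} and Fatou's lemma, $f:=\Lambda^{1/2}|\dt\ph|\in L^2(Q)$. Since $\ph$ and $\chi\sigma$ are bounded, so is $\mu-\theta\operatorname{artanh}\ph$. The identity $(1-r^2)^{-1}=\cosh^2(\operatorname{artanh}r)$ then gives
\begin{equation}\label{exp}
c\,e^{2|\mu|/\theta}\le\Lambda\le Me^{2|\mu|/\theta},\qquad|\dt\ph|\le Mfe^{-|\mu|/\theta}.
\end{equation}
Fix a time at which \eqref{s1} holds and $f\in H$. With the constant $M$ of \eqref{exp}, put
\[
k=\theta\ln(1+\n f),\qquad y=(1-\Delta)^{-1}\big(|S|+|\mu|+Mfe^{-k/\theta}\big).
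\]
Then $y\ge0$. The datum of $y$ is bounded in $H$ uniformly in time, so $\n y_\infty\le M$ by elliptic regularity. On $\{\mu>k\}$ we have
\[
(1-\Delta)\mu=S+\mu-\dt\ph\le(1-\Delta)y.
\]
Testing by $(\mu-y-k)_+$, which vanishes outside this set, yields $\mu\le y+k$. The same argument applies to $-\mu$. By \eqref{exp}, $\n\Lambda_\infty\le M(1+\n f)^2$, which is integrable in time. The claim follows.
\end{proof}

\subsection{Error estimate for regular data}
We prove Theorem~\ref{one}. Theorem~\ref{half} applies to the data $(\ph_0,\mu_0,\sigma_0)$. Its proof shows that $(u_\ept)_\Omega\in\K$ on $[0,T]$ for small $\eps,\tau$. Lemma~\ref{unif} therefore gives \eqref{u1} and
\[
\n{\mu_\ept}_{L^\infty(V)}+\n{\dt\ph_\ept}_{L^2(H)}\le M.
\]
Fix a non-negative $\zeta\in C_c^\infty(0,1)$ with integral one, and define
\[
\mu^\flat(t)=\frac1\delta\int_0^\delta\zeta(s/\delta)\mu(t+s)\,ds.
\]
Then $\n{\mu^\flat}_{C^0(V)}\le M$, and
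\[
\mu^\flat-\mu=\frac1\delta\int_0^\delta\zeta(s/\delta)\,d_s\mu\,ds,\qquad\dt\mu^\flat=-\frac1{\delta^2}\int_0^\delta\zeta'(s/\delta)\,d_s\mu\,ds.
\]
By \eqref{bes}, $\n{\mu-\mu^\flat}_{L^2(H)}\le M\delta^{1/2}$ and $\n{\dt\mu^\flat}_{L^2(H)}\le M\delta^{-1/2}$.

In Proposition~\ref{stab} we now have $\n{v-\tilde\ph}_{C^0(V^*)}\le M\eps$ and $\tilde\ph(0)=\tilde\sigma(0)=0$. Hence
\[
\Err\le M\big(\eps+\tau+\eps^{1/2}\delta^{1/2}+\eps\n{\dt\mu^\flat}_{L^1(V^*)}\big).
\]
The choice $\delta=\eps^{1/2}$ gives the rate $\eps^{3/4}+\tau$. In cases (a) and (b), estimate \eqref{bv} yields $\n{\dt\mu^\flat}_{L^1(V^*)}\le M$. The choice $\delta=\eps$ then gives the rate $\eps+\tau$.

\section{Optimality}\label{sec:opt}

We prove Theorem~\ref{opt}. In (i) and (ii) we take $\sigma\equiv0$. Let $\phi$ be a normalized Neumann eigenfunction of $-\Delta$, with eigenvalue $l>0$. The coefficients $p=(\ph_\ept,\phi)$ and $m=(\mu_\ept,\phi)$ satisfy
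\[
\eps m'+p'+lm=0,\qquad m=\tau p'+p.
\]
Hence $\eps m^2+p^2$ is non-increasing, and
\begin{equation}\label{mode}
(1+\tau l)(p(t)-p(0))+l\int_0^tp=\eps(m(0)-m(t)).
\end{equation}
The limit system is the heat equation.

\emph{Proof of} (i). Take $\ph_0=\mu_0=\phi$, and let $\tilde p=p-e^{-lt}$. Both $p$ and $m$ tend to $e^{-lt}$ in $L^2(0,T)$, by Theorem~\ref{half} and \eqref{u1}. By \eqref{mode},
\[
\tilde p+l\int_0^t\tilde p=\eps(1-m)+\tau l(1-p)=(\eps+\tau l)(1-e^{-lt})+o(\eps+\tau)
\]
in $L^2(0,T)$. Therefore $\n{\tilde p}_{L^2(0,T)}\ge c(\eps+\tau)$.

\emph{Proof of} (ii). First take $\ph_0=\ph_{0,\ept}=0$, $\mu_{0,\ept}=\eps^{-1/2}$ and $\tau=\eps^2$. Then \eqref{bdd} holds and $\ph=0$. Conservation of $u_\Omega$ gives $(\ph_\ept)_\Omega=\eps^{1/2}-\eps(\mu_\ept)_\Omega$. So \eqref{u1} yields $\Err\ge c\eps^{1/2}$, and the exponent of $\eps$ is optimal.

Next choose eigenfunctions $\phi_k$ whose eigenvalues satisfy $l_1\ge2$ and $l_{k+1}\ge l_k^2$. Let $\ph_0=\sum_jj^{-1}\phi_j$. For each $k$ take
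\[
\tau=l_k^{-1},\qquad\eps=\tau^2,\qquad\ph_{0,\ept}=\sum_{j\le k}j^{-1}\phi_j,\qquad\mu_{0,\ept}=0.
\]
Then \eqref{bdd} holds uniformly in $k$, and $\eps^{1/2}+\n{\ph_{0,\ept}-\ph_0}_*\le M\tau$. Consider the coefficients along $\phi_k$, multiplied by $k$, as functions of $s=l_kt$. Equation \eqref{mode} becomes
\[
2(p-1)+\int_0^sp=-\eps m,\qquad|\eps m|\le\eps^{1/2}.
\]
Thus $p\to e^{-s/2}$ uniformly on $[0,1]$, whereas the corresponding coefficient of the limit solution is $e^{-s}$. Hence $\Err\ge ck^{-1}\tau^{1/2}$ for large $k$. Since $\tau\le2^{-k}$, this is not $O(\tau^\alpha)$ for any $\alpha>1/2$.

\emph{Proof of} (iii). Along each eigenfunction, the coefficients $y$ of $(\ph,\sigma)$ satisfy $y'=-l\mathsf Ay$, where
\[
\mathsf A=\begin{pmatrix}C_0&-\chi\\-\eta&1\end{pmatrix}.
\]
Since $\det\mathsf A\le0$ and $\chi>0$, this matrix has an eigenvalue $-\gamma\le0$ with an eigenvector $(1,s_*)$. Take $\ph_0\in H\setminus V$ and $\sigma_0=s_*\ph_0$. Any weak solution satisfies $(\ph(t),\phi)=e^{\gamma lt}(\ph_0,\phi)$ for all $\phi$. So $\ph(t)\notin V$ for every $t$, which contradicts $\ph\in L^2(V)$.

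\section*{Conclusions}
Under the sharp condition $\chi\eta<C_0$, the joint relaxation limit holds with active transport, for regular and singular potentials, and with no scaling between the parameters. The rates $\eps^{1/2}+\tau^{1/2}$ and $\eps+\tau$ are optimal in their respective classes of data.

Two questions remain open. We do not know whether the exponent $3/4$ can be raised to $1$ for $F_{dob}$, or for $F_{log}$ with $\chi\eta>0$. In the latter case a bound on $\sigma$ would suffice. Also, for singular potentials, our uniqueness and error estimates do not cover data that take only the values $\pm1$.

\end{document}
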